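\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\xb}{\bs{x}}
\newcommand{\yb}{\bs{y}}
\newcommand{\zb}{\bs{z}}
\newcommand{\ub}{\bs{u}}
\newcommand{\wb}{\bs{w}}
\newcommand{\eb}{\bs{e}}
\newcommand{\tb}{\bs{\theta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
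\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Sharp stability of the isoperimetric inequality\\ for the Neumann--Poincar\'e operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the top of the nontrivial Neumann--Poincar\'e spectrum of a bounded Lipschitz domain in $\R^d$, $d\geq3$, exceeds that of a ball by at least $(\cA/(11d))^2$, where $\cA$ is the Fraenkel asymmetry. This settles a stability conjecture that was open even for smooth convex domains, and both the exponent and the order of the constant in the dimension are optimal. The proof splits a vector field into normal and tangential parts on concentric spheres, and also gives a quantitative P\'olya--Szeg\H{o} inequality for the polarization of an arbitrary conductor. In addition, we answer a related question on the Hessian of the Newtonian potential and obtain stability in the Hausdorff distance with the optimal exponent $1/d$.
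\end{abstract}

\section{Introduction}

The Neumann--Poincar\'e operator appears in potential theory, magnetostatics, the theory of composites, and the study of plasmon resonances \cite{friedman1984, kang2008, khavinson2007, milton2002}. Its spectrum depends on the shape of a domain $\Omega\subset\R^d$ but not on its size. Let $\lambda_1^+(\Omega)$ be the top of this spectrum once the trivial eigenvalue $1/2$ is removed. Miyanishi and Suzuki \cite{miyanishi2017} conjectured that balls minimize $\lambda_1^+$ in $\R^3$. In Ref.~\cite{colbrook2026}, Colbrook and Sadeghi proved that $\lambda_1^+(\Omega)\geq(d-2)/(2d)$ in every dimension, with equality only for balls. Their treatment of equality goes through the characterization of ellipsoids by their Newtonian potentials (see Refs.~\cite{kang2008, liu2008}), and does not say how close to a ball a nearly optimal domain must be. Sharp estimates of that kind are known for the perimeter \cite{fusco2008}, for the first Neumann, Steklov, and Dirichlet eigenvalues \cite{brasco2012a, brasco2012b, brasco2015}, and for the capacity \cite{dephilippis2021}. They are stated in terms of the \textit{Fraenkel asymmetry}
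\begin{align*}
\cA(\Omega)=\inf\left\{\frac{|\Omega\triangle B|}{|\Omega|} \;:\; B\text{ is a ball with }|B|=|\Omega|\right\}\leq2.
\end{align*}
The corresponding bound $\lambda_1^+-(d-2)/(2d)\geq c\cA^2$ is conjectured in Ref.~\cite{harmonic2026}. It is proposed there for smooth convex domains under uniform geometric bounds, together with an inequality for the Hessian of the Newtonian potential that would imply it.

We show that no convexity and no uniform geometric bounds are needed: for $d\geq3$, every bounded Lipschitz domain satisfies
\begin{align}
\lambda_1^+(\Omega)-\frac{d-2}{2d}\geq\left(\frac{\cA(\Omega)}{11d}\right)^2.
\label{eq:main}
\end{align}
We first recall how the spectrum is bounded by the polarization of $\Omega$, a reduction that underlies Ref.~\cite{colbrook2026} (Sec.~\ref{sec:operator}). We then decompose vector fields on concentric spheres and prove a stability estimate for the polarization of an arbitrary measurable set. From it we deduce \eqref{eq:main}, as well as the Hessian inequality for all convex domains (Sec.~\ref{sec:stability}).\footnote{Ref.~\cite{harmonic2026} also asks for a stability estimate for Schatten norms. We do not address that question.} Lastly, we prove stability in the Hausdorff distance, and show that our exponents and the factor $d^{-2}$ in \eqref{eq:main} cannot be improved (Sec.~\ref{sec:analysis}).

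\section{The operator and its Rayleigh quotient}\label{sec:operator}

We fix $d\geq3$ and write vectors in bold. The unit ball is $B_1$, its volume is $\omega_d$, and its boundary is $\Sph$. Surface measure is denoted by $\sigma$, and $\langle f\rangle$ is the mean of $f$ over $\Sph$. Matrices carry the Frobenius norm, and domains are connected. The space $\dot H^1$ consists of the scalar or vector fields in $L^{2^*}(\R^d)$, $2^*=2d/(d-2)$, whose gradient is square integrable. Smooth fields with compact support in $\R^d\setminus\{\bs{0}\}$ are dense in it.

In this section $\Omega$ is a bounded Lipschitz domain with outer normal $\bs{n}$, unless stated otherwise.

\begin{definition}[Potentials]
Let $\Gamma(\xb)=|\xb|^{2-d}/(d(d-2)\omega_d)$, so that $-\Delta\Gamma$ is the Dirac mass at the origin. The Newtonian potential of $\Omega$ is $U=U_\Omega=\Gamma*\chi_\Omega$. The single layer potential and the Neumann--Poincar\'e operator are
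\begin{align*}
\cS\phi(\xb)=\int_{\partial\Omega}\Gamma(\xb-\yb)\phi(\yb)\ud\sigma(\yb),\qquad
\cK^*\phi(\xb)=\mathrm{p.v.}\int_{\partial\Omega}\frac{(\xb-\yb)\cdot\bs{n}(\xb)}{d\omega_d|\xb-\yb|^d}\phi(\yb)\ud\sigma(\yb).
\end{align*}
\end{definition}

The following facts are standard \cite{khavinson2007, mclean2000}. The trace of $\cS$ is an isomorphism from $H^{-1/2}(\partial\Omega)$ onto $H^{1/2}(\partial\Omega)$, and
\begin{align}
\int_{\R^d}\nabla\cS\phi\cdot\nabla F\ud\xb=\int_{\partial\Omega}\phi F\ud\sigma\qquad\forall F\in\dot H^1.
\label{eq:weak}
\end{align}
The energy $\int_{\R^d}|\nabla\cS\phi|^2$ is the square of an equivalent Hilbert norm on $H^{-1/2}(\partial\Omega)$. For this norm, $\frac12-\cK^*$ is self-adjoint with quadratic form $\int_\Omega|\nabla\cS\phi|^2$, and it preserves the subspace $H_0^{-1/2}$ of densities with zero total charge.

\begin{definition}[Spectral deficit]
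Let $\mu_1\leq\mu_2\leq\cdots\leq1$ be the min--max values of $\frac12-\cK^*$ on $H_0^{-1/2}$, and let $\lambda_j^+=\frac12-\mu_j$. The spectral deficit of $\Omega$ is
\begin{align*}
\Lambda(\Omega)=\lambda_1^+(\Omega)-\frac{d-2}{2d}=\frac1d-\mu_1(\Omega).
\end{align*}
\end{definition}

On a Lipschitz domain these numbers need not be eigenvalues. On the ball, the operator is diagonal in spherical harmonics. If $Y_\ell$ has degree $\ell$, then
\begin{align}
\cS Y_\ell(r\tb)=\frac{r^\ell Y_\ell(\tb)}{2\ell+d-2}\quad(r\leq1),\qquad
\left(\tfrac12-\cK^*\right)Y_\ell=\frac{\ell}{2\ell+d-2}Y_\ell.
\label{eq:ball}
\end{align}
Hence $\mu_1(B_1)=\cdots=\mu_d(B_1)=1/d$ and $\mu_{d+1}(B_1)=2/(d+2)$.

We will need two other descriptions of the spectrum, which are essentially those of Refs.~\cite{friedman1984, khavinson2007}. Let $\cG\subset L^2(\Omega,\R^d)$ be the closed subspace of gradients of harmonic functions in $H^1(\Omega)$, with inner product $(\cdot,\cdot)$. For $f\in H^1(\Omega)$, define the \textit{extension energy}
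\begin{align*}
\cE(f)=\min\left\{\int_{\R^d}|\nabla F|^2\ud\xb \;:\; F\in\dot H^1,\ \nabla F=\nabla f\text{ in }\Omega\right\}.
\end{align*}

\begin{lemma}[Rayleigh quotient]\label{lem:rayleigh}
The operator $\frac12-\cK^*$ on $H_0^{-1/2}$ is unitarily equivalent to a positive invertible operator $T$ on $\cG$. On the constant fields $\eb_j$, and for harmonic $f\in H^1(\Omega)$,
\begin{align}
T\eb_j=-\nabla\partial_jU,\qquad \cE(f)=(T^{-1}\nabla f,\nabla f).
\label{eq:T}
\end{align}
Moreover, with $E$ ranging over the $j$-dimensional subspaces of $H^1(\Omega)/\R$,
\begin{align}
\mu_j=\inf_E\max_{0\neq f\in E}\frac{\int_\Omega|\nabla f|^2\ud\xb}{\cE(f)}.
\label{eq:minmax}
\end{align}
In particular, if an $L$-bi-Lipschitz map of $\R^d$ onto itself takes $B_1$ to $\Omega$, then
\begin{align}
\mu_j(\Omega)\geq L^{-2(d+2)}\mu_j(B_1).
\label{eq:bilip}
\end{align}
\end{lemma}

\begin{proof}
Define $J:H_0^{-1/2}\to\cG$ by $J\phi=\nabla\cS\phi|_\Omega$. If $J\phi=\bs{0}$, then $\cS\phi$ is constant on $\Omega$, so its energy vanishes by \eqref{eq:weak} and $\phi=0$. Every harmonic function in $H^1(\Omega)$ is a single layer potential, and subtracting a multiple of the equilibrium density removes the total charge without changing the gradient in $\Omega$. Thus $J$ is invertible. We have $J^*J=\frac12-\cK^*$, which is unitarily equivalent to $T=JJ^*$. By \eqref{eq:weak} and Green's formula, $J^*\nabla f=\partial_{\bs{n}}f$. Since $\cS n_j=-\partial_jU$, this gives the first identity in \eqref{eq:T}.

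Write $f\in H^1(\Omega)$ as $f_0+f_1$, with $f_1$ harmonic and $f_0\in H_0^1(\Omega)$ extended by zero. The extension $F=f_0+\cS J^{-1}\nabla f_1$ is orthogonal in $\dot H^1$ to all functions that are constant on $\Omega$, so it is the minimizer. Therefore
\begin{align*}
\cE(f)=\int_\Omega|\nabla f_0|^2\ud\xb+(T^{-1}\nabla f_1,\nabla f_1),\qquad
\int_\Omega|\nabla f|^2\ud\xb=\int_\Omega|\nabla f_0|^2\ud\xb+(\nabla f_1,\nabla f_1).
\end{align*}
This proves the second identity in \eqref{eq:T}. It also shows that the quotient in \eqref{eq:minmax} is that of the direct sum of $\frac12-\cK^*$ and an identity operator. As $\frac12-\cK^*\leq1$ acts on an infinite-dimensional space, the identity does not affect the min--max values. Finally, an $L$-bi-Lipschitz change of variables alters each Dirichlet integral by a factor at most $L^{d+2}$, which gives \eqref{eq:bilip}.
\end{proof}

Next, we take the coordinates as trial functions. The resulting quantity makes sense for very general sets.

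\begin{definition}[Polarization deficit]
Let $\Omega$ be measurable with $0<|\Omega|<\infty$. A vector field $\ub\in\dot H^1$ is admissible, with center $\xb_0\in\R^d$, if $\ub(\xb)=\xb-\xb_0$ for almost every $\xb\in\Omega$. We set
\begin{align*}
\delta(\ub)=\frac{1}{d^2|\Omega|}\int_{\R^d}|\nabla\ub|^2\ud\xb-1,\qquad
\delta(\Omega)=\inf\{\delta(\ub):\ub\text{ is admissible}\},
\end{align*}
with $\delta(\Omega)=\infty$ if there is no admissible field.
\end{definition}

For a Lipschitz domain the infimum is attained, and
\begin{align}
d^2|\Omega|\,(1+\delta(\Omega))=\sum_{j=1}^d\cE(x_j)
\label{eq:trace}
\end{align}
is the trace of the polarization tensor of $\Omega$, viewed as an uncharged perfect conductor. Write $|\curl\ub|^2=\sum_{i<j}(\partial_iu_j-\partial_ju_i)^2$. Integration by parts gives $\int|\nabla\ub|^2=\int(\dv\ub)^2+\int|\curl\ub|^2$, and an admissible field has $\dv\ub=d$ almost everywhere on $\Omega$. Hence
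\begin{align}
d^2|\Omega|\,\delta(\ub)=\int_{\R^d\setminus\Omega}(\dv\ub)^2\ud\xb+\int_{\R^d}|\curl\ub|^2\ud\xb.
\label{eq:divcurl}
\end{align}
This use of a null Lagrangian is an instance of the translation method \cite{milton2002}. It shows that $\delta(\Omega)\geq0$, which in $\R^3$ is the inequality conjectured by P\'olya and Szeg\H{o} \cite{polya1951} and proved by Schiffer \cite{schiffer1957}.

The third deficit that we consider is the one proposed in Ref.~\cite{harmonic2026},
\begin{align*}
\cH(\Omega)=\frac1{|\Omega|}\int_\Omega\left|\nabla^2U+\frac1dI\right|^2\ud\xb.
\end{align*}

\begin{lemma}[Comparison of the deficits]\label{lem:comparison}
For any bounded Lipschitz domain,
\begin{align}
\sum_{j=1}^d\frac1{\mu_j}\geq d^2(1+\delta(\Omega)),\qquad \cH(\Omega)\geq\mu_1\,\delta(\Omega).
\label{eq:comparison}
\end{align}
\end{lemma}

\begin{proof}
Let $p_1\geq\cdots\geq p_d$ be the eigenvalues of the quadratic form $\bs{b}\mapsto\cE(\bs{b}\cdot\xb)$ on $\R^d$. Restricting \eqref{eq:minmax} to linear functions yields $\mu_j\leq|\Omega|/p_j$. Together with \eqref{eq:trace}, this is the first inequality.

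For the second one, we use
\begin{align*}
T^{-1}=2d-d^2T+d^2\,T^{-1}\left(T-\tfrac1d\right)^2.
\end{align*}
By \eqref{eq:T}, we have $\sum_j(T\eb_j,\eb_j)=|\Omega|$ and $\sum_j\|(T-\frac1d)\eb_j\|^2=|\Omega|\cH(\Omega)$. Since $T^{-1}\leq1/\mu_1$, it follows that $\sum_j\cE(x_j)\leq d^2|\Omega|(1+\cH(\Omega)/\mu_1)$, and \eqref{eq:trace} completes the proof.
\end{proof}

\section{Decomposition on spheres and stability theorem}\label{sec:stability}

We use polar coordinates $\xb=r\tb$ with $\tb\in\Sph$, and split a vector field into its normal and tangential parts,
\begin{align*}
\ub=v\tb+\wb,\qquad v=\ub\cdot\tb,\qquad \wb\cdot\tb=0.
\end{align*}
This splitting is familiar from Hardy inequalities for constrained vector fields \cite{costin2008, hamamoto2021}. We use it to replace an admissible field by the scalar $v$, which can then be studied one ray at a time.

Let $\nabla_S$ denote the covariant derivative on $\Sph$. The associated Laplacian $\nabla_S^*\nabla_S$ on tangential fields is diagonal in vector spherical harmonics \cite{rubin1984}. Its eigenvalues are $\ell(\ell+d-2)-(d-2)$ on the spheroidal fields $\nabla_SY_\ell$, and $\ell(\ell+d-2)-1$ on the toroidal (divergence-free) fields, with $\ell\geq1$ in both cases. All of them are at least $1$ when $d\geq3$. With the usual Poincar\'e inequality for scalars, we thus have
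\begin{align}
\int_\Sph|\nabla_S\wb|^2\ud\sigma\geq\int_\Sph|\wb|^2\ud\sigma,\qquad
\int_\Sph|\nabla_Sv|^2\ud\sigma\geq(d-1)\int_\Sph(v-\langle v\rangle)^2\ud\sigma.
\label{eq:gaps}
\end{align}

\begin{definition}[Radial and tangential energies]
For a locally absolutely continuous function $f$ on $(0,\infty)$, let
\begin{align*}
Q(f)=\int_0^\infty\left(f'(r)^2+(d-1)\frac{f(r)^2}{r^2}\right)r^{d-1}\ud r.
\end{align*}
For a scalar field $v$ on $\R^d$, let $Q_{\tb}(v)$ be the value of $Q$ at $r\mapsto v(r\tb)$, and let
\begin{align*}
\cR(v)=\int_\Sph Q_{\tb}(v)\ud\sigma(\tb),\qquad \cT(v)=\int_{\R^d}\frac{|\nabla_Sv|^2}{r^2}\ud\xb.
\end{align*}
\end{definition}

Note that $\cR$ requires no regularity in $\tb$. The Dirichlet integral of $\ub$ contains a term coupling $v$ and $\wb$. The next lemma pays for this term with the curl, which is controlled by \eqref{eq:divcurl}.

\begin{lemma}[Removal of the tangential part]\label{lem:removal}
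For any vector field $\ub\in\dot H^1$,
\begin{align}
\cR(v)+\cT(v)\leq\int_{\R^d}|\nabla\ub|^2\ud\xb+\gamma_d\int_{\R^d}|\curl\ub|^2\ud\xb,\qquad \gamma_d=\frac{16}{d^2+4d-20}.
\label{eq:removal}
\end{align}
\end{lemma}

\begin{proof}
By Hardy's inequality, both sides are continuous on $\dot H^1$. We may therefore assume that $\ub$ is smooth with compact support in $\R^d\setminus\{\bs{0}\}$. Let $\bs{\tau}_1,\dots,\bs{\tau}_{d-1}$ be an orthonormal basis of the tangent space at $\tb$. The derivative of $\tb\mapsto\ub(r\tb)$ along $\bs{\tau}_i$ is
\begin{align}
\big[(\nabla_Sv-\wb)\cdot\bs{\tau}_i\big]\tb+v\bs{\tau}_i+(\nabla_S\wb)\bs{\tau}_i,
\label{eq:frame}
\end{align}
where the last two terms are tangential. We square, sum over $i$, and use $\int_\Sph v\dv_S\wb=-\int_\Sph\wb\cdot\nabla_Sv$. Since $|\partial_r\ub|^2=(\partial_rv)^2+|\partial_r\wb|^2$, we obtain
\begin{align}
\int_{\R^d}|\nabla\ub|^2\ud\xb=\cR(v)+\cT(v)+\int_{\R^d}\left(|\partial_r\wb|^2+\frac{|\wb|^2+|\nabla_S\wb|^2-4\wb\cdot\nabla_Sv}{r^2}\right)\ud\xb.
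\label{eq:split}
\end{align}

Let $a=(d-2)/2$ and $X=\|\wb/r\|_{L^2}$. Integration by parts in $r$ gives
\begin{align}
\int_{\R^d}\frac{\wb\cdot\partial_r\wb}{r}\ud\xb=-aX^2,\qquad\text{hence}\qquad\int_{\R^d}|\partial_r\wb|^2\ud\xb\geq a^2X^2.
\label{eq:hardy}
\end{align}
By \eqref{eq:frame}, the components of $\curl\ub$ in the planes $(\tb,\bs{\tau}_i)$ are those of the tangential field
\begin{align*}
\bs{c}=\partial_r\wb+\frac{\wb-\nabla_Sv}{r},
\end{align*}
so that $|\bs{c}|\leq|\curl\ub|$. Solving for $\nabla_Sv$ and using \eqref{eq:hardy}, we find
\begin{align*}
\int_{\R^d}\frac{\wb\cdot\nabla_Sv}{r^2}\ud\xb=(1-a)X^2-\int_{\R^d}\frac{\wb\cdot\bs{c}}{r}\ud\xb\leq(1-a)X^2+X\|\bs{c}\|_{L^2}.
\end{align*}
With \eqref{eq:gaps} and \eqref{eq:hardy}, the last integral in \eqref{eq:split} is therefore at least
\begin{align*}
(a^2+4a-2)X^2-4X\|\bs{c}\|_{L^2}.
\end{align*}
Since $a^2+4a-2=4/\gamma_d>0$, this is at least $-\gamma_d\|\bs{c}\|_{L^2}^2$.
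\end{proof}

We turn to a single ray. For $s\geq0$, let $v_s(r)=\min(r,s^dr^{1-d})$. This is the normal part of the optimal field for the centered ball of radius $s$.

\begin{lemma}[Energy on a ray]\label{lem:ray}
Let $Q(f)<\infty$, and suppose that $s=0$ or $f(s)=s$. Then $e=f-v_s$ satisfies
\begin{align}
& Q(f)=d\,s^d+Q(e),\label{eq:ray1}\\
& Q(e)\geq\frac{d^2}{4}\int_0^\infty e(r)^2r^{d-3}\ud r,\label{eq:ray2}\\
& |r^{d-1}e(r)|^2\leq(r^d-s^d)\,Q(e)\qquad\forall r>s.\label{eq:ray3}
\end{align}
\end{lemma}

\begin{proof}
A direct calculation gives $Q(v_s)=d\,s^d$, so $Q(e)<\infty$. The function $r^{d-2}e^2$ has an integrable derivative and is integrable for $\ud r/r$. Hence it tends to zero at $0$ and at $\infty$. For $s>0$, the bilinear form of $Q$ at $(v_s,e)$ equals
\begin{align*}
\int_0^s(r^{d-1}e)'\ud r-(d-1)s^d\int_s^\infty\left(\frac er\right)'\ud r=d\,s^{d-1}e(s)=0.
\end{align*}
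This proves \eqref{eq:ray1}, which is trivial for $s=0$. Inequality \eqref{eq:ray2} follows from Hardy's inequality, as in \eqref{eq:hardy}, because $a^2+d-1=d^2/4$. For \eqref{eq:ray3}, we write
\begin{align*}
r^{d-1}e(r)=\int_s^r\left(e'(t)+(d-1)\frac{e(t)}t\right)t^{d-1}\ud t,
\end{align*}
and use the Cauchy--Schwarz inequality with $(e'+(d-1)e/t)^2\leq d\,(e'^2+(d-1)e^2/t^2)$.
\end{proof}

Let $\Omega$ be measurable with $0<|\Omega|<\infty$, and let $\ub$ be admissible. We move its center to the origin and define
\begin{align*}
\rho(\tb)=\operatorname*{ess\,sup}\{r>0:r\tb\in\Omega\},\qquad \Omega^*=\{r\tb:0<r<\rho(\tb)\},
\end{align*}
with $\rho(\tb)=0$ if the ray meets $\Omega$ in a null set. The \textit{star hull} $\Omega^*$ contains $\Omega$ up to a null set. We write $v_\rho(r\tb)=v_{\rho(\tb)}(r)$ and $e=v-v_\rho$.

\begin{lemma}[Decomposition of the deficit]\label{lem:deficit}
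The function $\rho$ is finite almost everywhere, and
\begin{align}
d^2|\Omega^*\setminus\Omega|+\cR(e)+\cT(v)\leq(1+\gamma_d)\,d^2|\Omega|\,\delta(\ub).
\label{eq:deficit}
\end{align}
\end{lemma}

\begin{proof}
On almost every ray, $v$ is locally absolutely continuous, $Q_{\tb}(v)<\infty$, and $v(r\tb)=r$ for almost every $r$ with $r\tb\in\Omega$. By \eqref{eq:ray1}, these radii satisfy $d\,r^d\leq Q_{\tb}(v)$, so $\rho(\tb)<\infty$. By continuity, Lemma~\ref{lem:ray} applies with $s=\rho(\tb)$. Integrating \eqref{eq:ray1} over $\Sph$ gives $\cR(v)=d^2|\Omega^*|+\cR(e)$. We insert this into \eqref{eq:removal} and bound the curl by \eqref{eq:divcurl}.
\end{proof}

The three terms on the left of \eqref{eq:deficit} say that $\Omega$ is nearly star-shaped, that $v$ is close to $v_\rho$, and that $v$ is nearly radial. Together they force $\rho$ to be nearly constant. From now on, let
\begin{align*}
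K_d=(2d+15)(1+\gamma_d).
\end{align*}
Since $2d+15\leq7d$ and $\gamma_d\leq16$, we have $K_d\leq119d$. Moreover, $K_d\sim2d$ as $d\to\infty$.

\begin{theorem}[Stability of the polarization]\label{thm:polarization}
Let $\Omega\subset\R^d$ be measurable with $0<|\Omega|<\infty$. Let $\ub$ be admissible with center $\xb_0$, and let $B$ be the ball with center $\xb_0$ and volume $|\Omega|$. Then
\begin{align}
\left(\frac{|\Omega\triangle B|}{|\Omega|}\right)^2\leq K_d\,\delta(\ub).
\label{eq:polarization}
\end{align}
In particular, $\delta(\Omega)\geq\cA(\Omega)^2/K_d$.
\end{theorem}

\begin{proof}
We take $\xb_0=\bs{0}$ and set
\begin{align*}
\eta=(1+\gamma_d)\delta(\ub),\qquad h=\frac{|\Omega^*\setminus\Omega|}{|\Omega|},\qquad k=4+\frac{d^2}{d-1},\qquad V=\int_{\R^d}\frac{(v_\rho-\bar v)^2}{r^2}\ud\xb,
\end{align*}
where $\bar v(r)$ is the mean of $v$ over the sphere of radius $r$. We bound $V$ from above and from below.

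For the upper bound, \eqref{eq:ray2} and \eqref{eq:gaps} give $\sqrt V\leq\frac2d\sqrt{\cR(e)}+\sqrt{\cT(v)/(d-1)}$. By the Cauchy--Schwarz inequality and \eqref{eq:deficit}, we have $h\leq\eta$ and
\begin{align}
V\leq\frac{k}{d^2}\big(\cR(e)+\cT(v)\big)\leq k(\eta-h)|\Omega|.
\label{eq:Vupper}
\end{align}

For the lower bound, let $\tau=\rho^d$ and $t=r^d$. Then $v_\rho/r=\min(1,\tau/t)$ and $|\Omega^*|=\omega_d\langle\tau\rangle$. For numbers $0\leq\tau_1\leq\tau_2$,
\begin{align*}
\int_0^\infty\left[\min\left(1,\frac{\tau_2}t\right)-\min\left(1,\frac{\tau_1}t\right)\right]^2\ud t
=2\left(\tau_2-\tau_1-\tau_1\log\frac{\tau_2}{\tau_1}\right)\geq2\left(\sqrt{\tau_2}-\sqrt{\tau_1}\right)^2,
\end{align*}
where we have used $\log y\leq2(\sqrt y-1)$, and the logarithmic term is zero if $\tau_1=0$. The variance of a function on $\Sph$ is half the mean square difference of its values at two independent uniform points. Therefore
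\begin{align*}
V\geq\omega_d\int_0^\infty\Var\big(\min(1,\tau/t)\big)\ud t\geq2\omega_d\Var\sqrt\tau.
\end{align*}
With $m=\langle\tau\rangle$, the Cauchy--Schwarz inequality gives
\begin{align*}
\langle|\tau-m|\rangle^2\leq\big\langle(\sqrt\tau-\sqrt m)^2\big\rangle\big\langle(\sqrt\tau+\sqrt m)^2\big\rangle=4m\Var\sqrt\tau.
\end{align*}
Let $B^*$ be the centered ball of volume $|\Omega^*|$. Since $|\Omega^*\triangle B^*|=\omega_d\langle|\tau-m|\rangle$, we arrive at
\begin{align}
|\Omega^*\triangle B^*|^2\leq2|\Omega^*|V.
\label{eq:Vlower}
\end{align}

We now return to $\Omega$. Since $B\subset B^*$,
\begin{align*}
|\Omega\triangle B|=2|B\setminus\Omega|\leq2|B^*\setminus\Omega^*|+2|\Omega^*\setminus\Omega|=|\Omega^*\triangle B^*|+2h|\Omega|.
\end{align*}
Let $\alpha=|\Omega\triangle B|/|\Omega|$. Combining this with \eqref{eq:Vupper} and \eqref{eq:Vlower} yields
\begin{align*}
\alpha^2\leq\left(\sqrt{2k(1+h)}\sqrt{\eta-h}+2\sqrt h\sqrt h\right)^2\leq\big(2k+(2k+4)h\big)\eta.
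\end{align*}
If $(2k+4)h\leq4$, this gives $\alpha^2\leq(2k+4)\eta$. Otherwise the same bound holds, because $\alpha^2\leq4$ and $h\leq\eta$. It remains to note that $2k+4\leq2d+15$.
\end{proof}

Our main result follows at once.

\begin{theorem}[Stability of the spectrum]\label{thm:main}
Let $d\geq3$. Every bounded Lipschitz domain $\Omega\subset\R^d$ satisfies
\begin{align}
\sum_{j=1}^d\frac1{\frac12-\lambda_j^+(\Omega)}\geq d^2\left(1+\frac{\cA(\Omega)^2}{K_d}\right),
\label{eq:sum}
\end{align}
and
\begin{align}
\lambda_1^+(\Omega)-\frac{d-2}{2d}\geq\frac{\cA(\Omega)^2}{d(K_d+4)}\geq\left(\frac{\cA(\Omega)}{11d}\right)^2.
\label{eq:top}
\end{align}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:comparison} and Theorem~\ref{thm:polarization} give \eqref{eq:sum}. Its left-hand side is at most $d/\mu_1$, so
\begin{align*}
\frac1d-\mu_1\geq\frac{\cA^2}{d(K_d+\cA^2)}.
\end{align*}
Then \eqref{eq:top} follows from $\cA\leq2$ and $K_d+4\leq121d$.
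\end{proof}

In particular, we recover the equality case of Ref.~\cite{colbrook2026} without using any characterization of ellipsoids. The last result of this section answers the question of Ref.~\cite{harmonic2026} on the Newtonian potential.

\begin{theorem}[Stability of the Newtonian Hessian]\label{thm:hessian}
Every bounded Lipschitz domain satisfies
\begin{align}
\cH(\Omega)\geq\frac{\mu_1(\Omega)}{K_d}\cA(\Omega)^2.
\label{eq:hessian}
\end{align}
There is a constant $c_d>0$, depending only on $d$, such that $\cH(\Omega)\geq c_d\,\cA(\Omega)^2$ for every bounded convex domain.
\end{theorem}

\begin{proof}
Inequality \eqref{eq:hessian} follows from Lemma~\ref{lem:comparison} and Theorem~\ref{thm:polarization}. Let $\Omega$ be convex, scaled so that $|\Omega|=\omega_d$, and let $D$ be its diameter.

Suppose first that $D\leq4d^2$. By John's theorem, $\Omega$ contains an ellipsoid whose semiaxes have product at least $d^{-d}$. They are all at most $D$, so $\Omega$ contains a ball of radius $d^{-d}D^{1-d}$. We center this ball at the origin. Multiplication of $\xb$ by the radial function of $\Omega$ at $\xb/|\xb|$ is then a bi-Lipschitz map that takes $B_1$ to $\Omega$, with a constant depending only on $d$. The claim follows from \eqref{eq:bilip} and \eqref{eq:hessian}.

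Suppose now that $D>4d^2$, and let $\eb_1$ be the direction of a diameter. By convexity, the projection of $\Omega$ along $\eb_1$ has measure at most $d|\Omega|/D$. We also have $|\nabla U|\leq\int_{B_1}|\nabla\Gamma|=1$. Integrating along the chords parallel to $\eb_1$, we get
\begin{align*}
\frac1{|\Omega|}\left|\int_\Omega\partial_1^2U\ud\xb\right|\leq\frac{2d}D\leq\frac1{2d}.
\end{align*}
Hence $\cH(\Omega)\geq1/(4d^2)\geq\cA(\Omega)^2/(16d^2)$.
\end{proof}

For general domains, the factor $\mu_1$ in \eqref{eq:hessian} cannot be replaced by a positive constant. To see this, join two unit balls at distance $L$ by a tube of volume $\epsilon$. Each ball contributes $O(L^{-d})$ to $\nabla^2U$ on the other one, and the contribution of the tube has $L^2$ norm $\sqrt\epsilon$. Thus $\cH\to0$ as $L\to\infty$ and $\epsilon\to0$, while $\liminf\cA\geq1$.

\section{Analysis of the Hausdorff distance and optimality of the estimates}\label{sec:analysis}

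In this section, $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line. By \eqref{eq:minmax}, a lower bound on $\mu_1$ makes $\Omega$ a Sobolev extension domain with a controlled constant. The iteration of Haj\l asz, Koskela, and Tuominen \cite{hajlasz2008} then gives the following estimate.

\begin{lemma}[Measure density]\label{lem:density}
Let $\Omega$ be a bounded Lipschitz domain with $|\Omega|=\omega_d$ and $\mu_1\geq1/(2d)$. Then $|\Omega\cap B_t(\xb)|\geq ct^d$ for all $\xb\in\overline\Omega$ and $0<t\leq1/2$.
\end{lemma}

\begin{proof}
By \eqref{eq:minmax} and the Sobolev inequality in $\R^d$, for every $f\in H^1(\Omega)$ there is a constant $b$ with $\|f-b\|_{L^{2^*}(\Omega)}\leq C\|\nabla f\|_{L^2(\Omega)}$. The function $m(t)=|\Omega\cap B_t(\xb)|$ is continuous and positive for $t>0$. Choose $t'<t$ with $m(t')=m(t)/2$. Let $f$ be equal to $1$ on $B_{t'}(\xb)$, equal to $0$ outside $B_t(\xb)$, and affine in the distance to $\xb$ in between. Since $m(t)\leq|\Omega|/2$, we have $|f-b|\geq1/2$ on a subset of $\Omega$ of measure at least $m(t)/2$. This yields
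\begin{align*}
m(t)^{1/2^*}\leq\frac{Cm(t)^{1/2}}{t-t'},\qquad\text{i.e.,}\qquad t-t'\leq Cm(t)^{1/d}.
\end{align*}
We repeat the argument with $t'$ in place of $t$, and so on. The radii tend to zero, and summing the resulting geometric series gives $t\leq Cm(t)^{1/d}$.
\end{proof}

\begin{theorem}[Stability in the Hausdorff distance]\label{thm:hausdorff}
There is $\epsilon_d>0$ with the following property. If $\Omega$ is a bounded Lipschitz domain with $\Lambda(\Omega)\leq\epsilon_d$, then some ball $B$ with $|B|=|\Omega|$ satisfies
\begin{align}
\dist_H(\overline\Omega,\overline B)\leq C|\Omega|^{1/d}\Lambda(\Omega)^{1/d}.
\label{eq:hausdorff}
\end{align}
\end{theorem}

\begin{proof}
We normalize so that $|\Omega|=\omega_d$ and the optimal admissible field $\ub$ has center $\bs{0}$. We use the notation of Lemma~\ref{lem:deficit} and write $\delta=\delta(\ub)$. If $\epsilon_d\leq1/(2d)$, then $\mu_1\geq1/(2d)$, and \eqref{eq:comparison} gives $\delta\leq2d\Lambda(\Omega)$. Let
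\begin{align*}
R=\max_{\xb\in\overline\Omega}|\xb|\geq1,\qquad t=\dist_H(\overline\Omega,\overline{B_1})=\max\Big(R-1,\ \max_{\zb\in\overline{B_1}}\dist(\zb,\Omega)\Big).
\end{align*}
By Theorem~\ref{thm:polarization}, $|\Omega\triangle B_1|\leq C\sqrt\delta$. With Lemma~\ref{lem:density}, this implies $t\leq1/4$ when $\epsilon_d$ is small. We assume that $t>0$ and prove $t^d\leq C\delta$ in three steps.

First, we show that either this bound holds or the set $G=\{\tb:|\rho(\tb)-1|\geq t/4\}$ satisfies
\begin{align}
\sigma(G)\geq ct^{d-1}.
\label{eq:G}
\end{align}
Suppose that $t=R-1$, and let $\xb\in\overline\Omega$ with $|\xb|=R$. The set $\Omega\cap B_{t/2}(\xb)$ has measure at least $ct^d$ and lies in the shell $1+t/2\leq r\leq1+t$. Its radial projection lies in $G$, which gives \eqref{eq:G}. Otherwise, some ball $B_t(\zb)$ with $|\zb|\leq1$ is disjoint from $\Omega$. It contains the ball $B'$ with center $(1-t/2)\zb$ and radius $t/4$, on which $r\leq1-t/4$. If at least half of $B'$ lies in $\Omega^*$, then $t^d\leq C|\Omega^*\setminus\Omega|\leq C\delta$ by \eqref{eq:deficit}. If not, then $|B'\setminus\Omega^*|\geq ct^d$. Every ray meets $B'$ in a segment of length at most $t/2$, and the rays that meet $B'\setminus\Omega^*$ have $\rho\leq1-t/4$. This again gives \eqref{eq:G}.

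Second, we consider the annulus $A=\{R<r<2\}$ and the function
\begin{align*}
\varphi=r^{d-1}v-1=\rho^d-1+r^{d-1}e\qquad\text{on }A.
\end{align*}
The first expression shows that the squared $L^2(A)$ norm of its tangential gradient is at most $C\cT(v)$. The second shows that the squared norm of its radial derivative is at most $C\cR(e)$. It also shows that the mean of $\varphi$ over $A$ is bounded in absolute value by $|\Omega^*\setminus\Omega|/\omega_d+C\sqrt{\cR(e)}$. The Sobolev--Poincar\'e inequality on $A$ holds uniformly for $1\leq R\leq5/4$, so \eqref{eq:deficit} yields
\begin{align}
\|\varphi\|_{L^{2^*}(A)}\leq C\sqrt\delta.
\label{eq:phi}
\end{align}

Third, let $\tb\in G$ and $R<r<R+t$. Then $|\rho^d-1|\geq t/4$ and $r\leq1+2t$. Hence $r^d-\rho^d\leq C_1|\rho^d-1|$ for some $C_1$ depending only on $d$. By \eqref{eq:ray3},
\begin{align*}
Q_{\tb}(e)\leq\frac t{16C_1}\quad\Longrightarrow\quad|r^{d-1}e|\leq\frac12|\rho^d-1|\quad\Longrightarrow\quad|\varphi(r\tb)|\geq\frac t8.
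\end{align*}
If the condition on the left fails on at least half of $G$, then \eqref{eq:G} gives $ct^d\leq\cR(e)\leq C\delta$. Otherwise $|\varphi|\geq t/8$ on a subset of $A$ of measure at least $ct^d$. Since $1+d/2^*=d/2$, we conclude from \eqref{eq:phi} that $t^{d/2}\leq C\sqrt\delta$.
\end{proof}

To prove optimality we need an upper bound on the spectral deficit. We obtain one from Temple's argument \cite[Thm.~XIII.5]{reed1978}. We say that $\Omega$ has \textit{cubic symmetry} if it is invariant under permutations and sign changes of the coordinates.

\begin{lemma}[Upper bound for the deficit]\label{lem:temple}
Let $\Omega$ be a bounded Lipschitz domain with cubic symmetry and $\mu_{d+1}>1/d$. Then
\begin{align}
\Lambda(\Omega)\leq\frac{\cH(\Omega)}{d\mu_{d+1}-1}.
\label{eq:temple}
\end{align}
\end{lemma}

\begin{proof}
By symmetry and \eqref{eq:T}, the Rayleigh quotient of $T$ equals $1/d$ on all nonzero constant fields, and $\|(T-\frac1d)\eb_1\|^2=|\Omega|\cH(\Omega)/d$. The spectral subspace $E$ of $T$ for $[0,\mu_{d+1})$ has dimension at most $d$. Since $1/d<\mu_{d+1}$, the orthogonal projection from the constant fields to $E$ is injective. It is therefore an isomorphism, and it commutes with the symmetry group. So $E$ is an irreducible representation, and $T=\mu_1$ on $E$. It follows that $(T-\mu_1)(T-\mu_{d+1})\geq0$. Testing with $\eb_1$ gives
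\begin{align*}
\frac{\cH(\Omega)}d+\left(\frac1d-\mu_1\right)\left(\frac1d-\mu_{d+1}\right)\geq0,
\end{align*}
which is \eqref{eq:temple}.
\end{proof}

\begin{theorem}[Optimality]\label{thm:optimality}
There is an absolute constant $M$ such that, for every $d\geq3$, some family of smooth domains $\Omega_\epsilon\subset\R^d$ satisfies $0<\cA(\Omega_\epsilon)\to0$ and
\begin{align}
\limsup_{\epsilon\to0}\frac{\Lambda(\Omega_\epsilon)}{\cA(\Omega_\epsilon)^2}\leq\frac M{d^2}.
\label{eq:optimal}
\end{align}
Thus, neither the exponent $2$ nor the order $d^{-2}$ in \eqref{eq:top} can be improved. Likewise, the exponent $1/d$ of $\Lambda(\Omega)$ in \eqref{eq:hausdorff} cannot be increased.
\end{theorem}

\begin{proof}
We begin with \eqref{eq:optimal}. The function $g(\tb)=\sum_i\theta_i^4-3/(d+2)$ is a spherical harmonic of degree $4$. For small $\epsilon>0$, let
\begin{align*}
\Phi_\epsilon(r\tb)=(1+\epsilon g(\tb))\,r\tb,\qquad\Omega_\epsilon=\Phi_\epsilon(B_1),\qquad U_\epsilon=U_{\Omega_\epsilon}.
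\end{align*}
These domains are smooth and have cubic symmetry. The bi-Lipschitz constant of $\Phi_\epsilon$ tends to $1$, so $\liminf\mu_{d+1}(\Omega_\epsilon)\geq2/(d+2)$ by \eqref{eq:bilip}.

Let us compute $\cH(\Omega_\epsilon)$. The function $\partial_jU_\epsilon$ is the solution in $\dot H^1$ of $\int\nabla\partial_jU_\epsilon\cdot\nabla F=-\int_{\Omega_\epsilon}\partial_jF$ for all $F\in\dot H^1$. After the change of variables $\Phi_\epsilon$, this is a coercive problem whose coefficients depend analytically on $\epsilon$ in $L^\infty$. Hence $(\nabla^2U_\epsilon+I/d)\circ\Phi_\epsilon$ depends analytically on $\epsilon$ in $L^2(B_1)$, and it vanishes at $\epsilon=0$. On compact subsets of $B_1$, the quotient $(U_\epsilon-U_0)/\epsilon$ converges smoothly to $\cS g$. By \eqref{eq:ball}, the derivative at $\epsilon=0$ is therefore $\nabla^2(r^4g)/(d+6)$. A homogeneous harmonic polynomial $p$ of degree $\ell$ satisfies
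\begin{align*}
\int_{B_1}|\nabla p|^2\ud\xb=\ell\int_\Sph p^2\ud\sigma,\qquad\int_\Sph|\nabla p|^2\ud\sigma=\ell(2\ell+d-2)\int_\Sph p^2\ud\sigma.
\end{align*}
Applying these identities to $r^4g$ and its first derivatives, we obtain
\begin{align*}
\cH(\Omega_\epsilon)=\frac{12d}{d+6}\langle g^2\rangle\epsilon^2+o(\epsilon^2).
\end{align*}
Lemma~\ref{lem:temple} now yields
\begin{align}
\limsup_{\epsilon\to0}\frac{\Lambda(\Omega_\epsilon)}{\epsilon^2}\leq\frac{12d(d+2)}{(d+6)(d-2)}\langle g^2\rangle\leq20\langle g^2\rangle.
\label{eq:upper}
\end{align}

Next, we estimate the asymmetry. Let $B$ be the centered ball of volume $|\Omega_\epsilon|$, whose radius is $1+O(\epsilon^2)$. Since $\Omega_\epsilon=-\Omega_\epsilon$, every $\zb\in\R^d$ satisfies
\begin{align*}
|B\triangle(B+\zb)|\leq|(B-\zb)\triangle(B+\zb)|\leq2|\Omega_\epsilon\triangle(B+\zb)|.
\end{align*}
Consequently,
\begin{align}
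\cA(\Omega_\epsilon)\geq\frac{|\Omega_\epsilon\triangle B|}{3|\Omega_\epsilon|}=\frac d3\langle|g|\rangle\epsilon+O(\epsilon^2).
\label{eq:lower}
\end{align}
In every dimension, spherical harmonics satisfy $\langle Y_\ell^4\rangle^{1/4}\leq3^{\ell/2}\langle Y_\ell^2\rangle^{1/2}$ \cite{duoandikoetxea1987}. With H\"older's inequality $\langle g^2\rangle\leq\langle|g|\rangle^{2/3}\langle g^4\rangle^{1/3}$, this gives $\langle g^2\rangle\leq3^8\langle|g|\rangle^2$. Then \eqref{eq:upper} and \eqref{eq:lower} imply \eqref{eq:optimal} with $M=20\cdot3^{10}$.

We end with the Hausdorff distance. For $0<t\leq1/2$, consider the dented ball
\begin{align*}
D_t=\Big\{r\tb \;:\; 0\leq r<1-\kappa\sum_{i=1}^d\sum_\pm\big(t-|\tb\mp\eb_i|\big)_+\Big\}.
\end{align*}
It has cubic symmetry, and it is the image of $B_1$ under a radial map with bi-Lipschitz constant at most $1+C\kappa$. By \eqref{eq:bilip}, we can fix a small $\kappa>0$, depending only on $d$, such that $d\mu_{d+1}(D_t)-1\geq c$ for all $t$. On $D_t$ we have $\nabla^2U_{D_t}+I/d=-\nabla^2U_{B_1\setminus D_t}$. By Plancherel's theorem, the squared $L^2(\R^d)$ norm of the right-hand side is $|B_1\setminus D_t|\leq Ct^d$. Lemma~\ref{lem:temple} gives $\Lambda(D_t)\leq Ct^d$.

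On the other hand, let $B$ be any ball of volume $|D_t|$, with center $\zb$, and let $s=\dist_H(\overline{D_t},\overline B)$. Its radius is $1-O(t^d)$, and the central symmetry of $D_t$ implies $|\zb|\leq s$. Hence
\begin{align*}
ct\leq\dist(\eb_1,D_t)\leq2s+Ct^d.
\end{align*}
For small $t$, we conclude that $s\geq ct\geq c\Lambda(D_t)^{1/d}$.
\end{proof}

By \eqref{eq:comparison}, the domains $\Omega_\epsilon$ also satisfy $\delta(\Omega_\epsilon)\leq(d+o(1))\Lambda(\Omega_\epsilon)$. Therefore the exponent in Theorem~\ref{thm:polarization} and the linear growth of $K_d$ are optimal as well.

\section{Discussion}

We proved a quantitative isoperimetric inequality for the Neumann--Poincar\'e operator on all bounded Lipschitz domains, with an explicit constant of optimal order in the dimension. The argument needs neither a compactness step nor a reduction to nearly spherical sets. Its main ingredient is Lemma~\ref{lem:deficit}, which bounds by the polarization deficit both the volume of $\Omega^*\setminus\Omega$ and the angular oscillation of a single scalar field. The same estimate gave the Hessian inequality proposed in Ref.~\cite{harmonic2026} and the optimal rate in the Hausdorff distance.

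Several questions remain. The constant in \eqref{eq:top} behaves like $1/(2d^2)$ for large $d$, and we have not determined the best numerical factor. The planar case is not covered: Lemma~\ref{lem:removal} relies on Hardy's inequality, and all nontrivial eigenvalues of the disk coincide. Stability for Schatten norms would require control of the entire spectrum, whereas \eqref{eq:sum} involves only its first $d$ values. For this purpose, it would be natural to look for an analogue of Lemma~\ref{lem:deficit} in which the coordinates are replaced by harmonic polynomials of higher degree.

\begin{thebibliography}{99}

\bibitem{brasco2012a}
L.~Brasco and A.~Pratelli, Sharp stability of some spectral inequalities, \textit{Geom. Funct. Anal.} \textbf{22} (2012) 107--135.

\bibitem{brasco2012b}
L.~Brasco, G.~De~Philippis, and B.~Ruffini, Spectral optimization for the Stekloff--Laplacian: the stability issue, \textit{J. Funct. Anal.} \textbf{262} (2012) 4675--4710.

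\bibitem{brasco2015}
L.~Brasco, G.~De~Philippis, and B.~Velichkov, Faber--Krahn inequalities in sharp quantitative form, \textit{Duke Math. J.} \textbf{164} (2015) 1777--1831.

\bibitem{colbrook2026}
M.~J.~Colbrook and S.~Sadeghi, A sharp isoperimetric inequality for the Neumann--Poincar\'e operator in every dimension, arXiv:2608.20466.

\bibitem{costin2008}
O.~Costin and V.~Maz'ya, Sharp Hardy--Leray inequality for axisymmetric divergence-free fields, \textit{Calc. Var. Partial Differential Equations} \textbf{32} (2008) 523--532.

\bibitem{dephilippis2021}
G.~De~Philippis, M.~Marini, and E.~Mukoseeva, The sharp quantitative isocapacitary inequality, \textit{Rev. Mat. Iberoam.} \textbf{37} (2021) 2191--2228.

\bibitem{duoandikoetxea1987}
J.~Duoandikoetxea, Reverse H\"older inequalities for spherical harmonics, \textit{Proc. Amer. Math. Soc.} \textbf{101} (1987) 487--491.

\bibitem{friedman1984}
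M.~J.~Friedman and J.~E.~Pasciak, Spectral properties for the magnetization integral operator, \textit{Math. Comp.} \textbf{43} (1984) 447--453.

\bibitem{fusco2008}
N.~Fusco, F.~Maggi, and A.~Pratelli, The sharp quantitative isoperimetric inequality, \textit{Ann. of Math.} \textbf{168} (2008) 941--980.

\bibitem{harmonic2026}
\textit{Geometric Analysis on Spaces of Harmonic Fields}, arXiv:2612.49808, subsection ``Quantitative isoperimetric inequalities.''

\bibitem{hajlasz2008}
P.~Haj\l asz, P.~Koskela, and H.~Tuominen, Sobolev embeddings, extensions and measure density condition, \textit{J. Funct. Anal.} \textbf{254} (2008) 1217--1234.

\bibitem{hamamoto2021}
N.~Hamamoto and F.~Takahashi, Sharp Hardy--Leray inequality for curl-free fields with a remainder term, \textit{J. Funct. Anal.} \textbf{280} (2021) 108790.

\bibitem{kang2008}
H.~Kang and G.~W.~Milton, Solutions to the P\'olya--Szeg\H{o} conjecture and the weak Eshelby conjecture, \textit{Arch. Ration. Mech. Anal.} \textbf{188} (2008) 93--116.

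\bibitem{khavinson2007}
D.~Khavinson, M.~Putinar, and H.~S.~Shapiro, Poincar\'e's variational problem in potential theory, \textit{Arch. Ration. Mech. Anal.} \textbf{185} (2007) 143--184.

\bibitem{liu2008}
L.~P.~Liu, Solutions to the Eshelby conjectures, \textit{Proc. R. Soc. A} \textbf{464} (2008) 573--594.

\bibitem{mclean2000}
W.~McLean, \textit{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{milton2002}
G.~W.~Milton, \textit{The Theory of Composites}, Cambridge University Press, 2002.

\bibitem{miyanishi2017}
Y.~Miyanishi and T.~Suzuki, Eigenvalues and eigenfunctions of double layer potentials, \textit{Trans. Amer. Math. Soc.} \textbf{369} (2017) 8037--8059.

\bibitem{polya1951}
G.~P\'olya and G.~Szeg\H{o}, \textit{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.

\bibitem{reed1978}
M.~Reed and B.~Simon, \textit{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

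\bibitem{rubin1984}
M.~A.~Rubin and C.~R.~Ord\'o\~nez, Eigenvalues and degeneracies for $n$-dimensional tensor spherical harmonics, \textit{J. Math. Phys.} \textbf{25} (1984) 2888--2894.

\bibitem{schiffer1957}
M.~Schiffer, Sur la polarisation et la masse virtuelle, \textit{C. R. Acad. Sci. Paris} \textbf{244} (1957) 3118--3121.

\end{thebibliography}

\end{document}
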